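\documentclass[12pt]{iopart}

\begin{document}

\title{Configurational entropy of hard spheres: exact bounds and the Kauzmann point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the configurational entropy per particle $s_{conf}$ of three-dimensional hard-sphere mixtures, defined as the total entropy minus that of a caged state. This quantity has been extrapolated to zero at the packing fraction $\varphi_K\simeq 0.62$ [L.~Angelani and G.~Foffi, cond-mat/0506447]. We prove that $s_{conf}\geq-\ln(1-e^{-Z})$, with $Z$ the reduced pressure, both in equilibrium and in a fluid where crystallites are forbidden. It therefore has no zero at finite pressure. We also prove that Frenkel-Ladd estimates obtained with different spring constants cannot vanish together. Finally, for equal spheres in equilibrium the zero of $s_{conf}$ is located exactly, at $\varphi=\pi/\sqrt{18}$.
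\end{abstract}

\section{Introduction}

A dense liquid spends long times vibrating around one arrangement of its particles before it moves to another. The configurational entropy counts these arrangements, and it falls quickly on compression. Since Kauzmann \cite{kauzmann} it has been asked whether it reaches zero at a finite pressure. According to Adam and Gibbs \cite{AG}, diffusion would stop at such a point.

For hard spheres in three dimensions the evidence for a zero comes from mean-field theory \cite{paza,ikeda} and from extrapolation of numerical data \cite{speedy}. Angelani and Foffi \cite{AF} applied the Frenkel-Ladd method \cite{FL} to a $50$--$50$ mixture with diameter ratio $1.2$, up to $\varphi=0.58$. They obtained $\varphi_K\simeq0.62$, and the same value from two different spring constants. Swap algorithms later carried such measurements to much higher pressure in polydisperse systems, with an extrapolated zero at $Z=\beta P/\rho\simeq45$ \cite{ceiling}. The methods are discussed in Refs.~\cite{OPB,BOS}.

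On the other side, Stillinger \cite{stil} argued that point defects keep the entropy of inherent structures positive. Eckmann and Procaccia \cite{EP} reached this conclusion by approximate counting for a soft mixture in two dimensions. Donev, Stillinger and Torquato \cite{DST} constructed exponentially many jammed packings of binary disks at densities up to that of the crystal. Small two-dimensional systems have recently been equilibrated at all temperatures \cite{jung}, and their Frenkel-Ladd entropy vanishes only near $T=0$. To our knowledge, no bound has been proved that decides the matter for the three-dimensional hard-sphere fluid.

In this paper we study, without approximations, the decomposition on which the measurements are based,
\begin{equation}
s=s_{conf}+s_{vib}\ ,
\label{split}
\end{equation}
where $s$ is the total entropy per particle and $s_{vib}$ is that of one state. Our first bound is an exact form of Stillinger's idea. The second rests on a different mechanism, the response of the vibrations to the springs.

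We obtain three results.
{\it i}) Every caged state of every mixture satisfies $s_{conf}\geq-\ln(1-e^{-Z})$, also on the metastable branch. For the mixture of Ref.~\cite{AF} in equilibrium, this excludes a zero below $\varphi_0=\pi/\sqrt{18}\simeq0.7405$.
{\it ii}) The Frenkel-Ladd estimate increases with the spring constant $\alpha$ at a rate that stays positive in the thermodynamic limit. For an equilibrium system kept inside one state, it is at least of order $\alpha^2/Z^4$ when $\alpha\leq Z^2$.
{\it iii}) For equal spheres in equilibrium $s_{conf}\to0$ as $\varphi\to\varphi_0$, so that $\varphi_K=\varphi_0$.

\section{The model}

We consider $N$ additive hard spheres of $m$ species, with diameters $1=\sigma_1\leq\dots\leq\sigma_m$ and fractions $x_p=N_p/N>0$, in a periodic cube of volume $V=Nv$. The packing fraction is $\varphi=\pi\sum_px_p\sigma_p^3/6v$. We set $k_B=1$ and omit the kinetic terms, which cancel in $s_{conf}$. The system of Ref.~\cite{AF} has $m=2$, $x_1=x_2=1/2$ and $\sigma_2=1.2$.

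Since the dense fluid is metastable, we allow for restricted ensembles, in the spirit of Penrose and Lebowitz \cite{PL}. Fix $R\geq\sigma_m$ and a measurable, translation-invariant list of forbidden clusters, in each of which the centres are at most $R$ apart. The {\it ensemble} ${\cal L}$ is the set of non-overlapping configurations that contain no forbidden cluster as a subset. The empty list gives equilibrium, which we mark by the subscript $eq$. A list of crystallites, or of demixed clusters, of a given size gives a metastable fluid. In all cases, removing spheres from an allowed configuration leaves it allowed.

For a set $A$ of configurations with given particle numbers, let $|A|$ be its volume, with identical spheres unlabelled. At activities $z_p$ its weight is $w(A)=|A|\prod_pz_p^{N_p}$, and weights are added over particle numbers. The canonical partition function $Q$ is the volume of ${\cal L}$ at given $N_p$. The grand-canonical one is $\Xi=w({\cal L})$.

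The interactions are repulsive and of finite range, and we use the standard results on the thermodynamic limit and the equivalence of ensembles \cite{ruelle}. In the interior of the range of densities allowed in ${\cal L}$, the limit $s=\lim N^{-1}\ln Q$ exists and is concave in $v$. There are finite positive activities for which $Z=\lim N^{-1}\ln\Xi=\beta Pv$ satisfies
\begin{equation}
s=Z-\sum_px_p\ln z_p\ ,\qquad s(v')\leq s(v)+Z\,(v'/v-1)\ .
\label{euler}
\end{equation}
We always work at such a state point, and refer to it as a point of finite pressure.

A {\it state} is specified by $N$ disjoint regions, the cages. It is the set $A$ of configurations of ${\cal L}$, with the given $N_p$, that have one centre in each cage. Then $s_{vib}=N^{-1}\ln|A|$. We call the state {\it resolved} if the species in each cage is also prescribed. The cages may be open balls of radius $a\leq1/2$ around the centres of a reference configuration; the cage size measured in Ref.~\cite{AF} is about $0.17$ diameters. They may also be Voronoi cells, and then $s-s_{vib}$ is the communal entropy \cite{HR}. Lower bounds on $s_{conf}$ are meant for $N\to\infty$, uniformly in the choice of the state.

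The letters $c$ and $C$ denote positive constants that depend only on $m$ and $R$, and may change from line to line. Wherever they appear we assume $\varphi\geq0.1$.

\section{Pressure}

Our bounds are expressed through the pressure, so we first bound $Z_{eq}$, by the classical convexity argument \cite{fisher}. Let $\varphi<\varphi'<\varphi_0$, $v'=v\varphi/\varphi'$ and $\xi=(\varphi'/\varphi_0)^{1/3}$. Place each species on its own fcc lattice at packing fraction $\varphi'$, with each sphere entirely inside its Wigner-Seitz cell. Each centre can explore a fraction $(1-\xi)^3$ of the cell, and the interfaces do not contribute in the limit. Hence
\[
s_{eq}(v')\geq\ln v'-\chi+3\ln(1-\xi)\ ,
\]
with $\chi=\ln\sum_px_p\sigma_p^3-\sum_px_p\ln\sigma_p^3$. In particular every $\varphi<\varphi_0$ is a point of finite pressure. The ideal gas gives $s_{eq}(v)\leq1+\ln v+s_{mix}$, where $s_{mix}=-\sum_px_p\ln x_p$. From Eq.~\ref{euler},
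\begin{equation}
Z_{eq}\leq\frac{1+s_{mix}+\chi+\ln(\varphi'/\varphi)-3\ln(1-\xi)}{1-\varphi/\varphi'}\ .
\label{Zbound}
\end{equation}
For the mixture of Ref.~\cite{AF} at $\varphi=0.62$, the choice $\varphi'=0.73$ gives $Z_{eq}<120$. In general, the choice $\varphi'=(\varphi+\varphi_0)/2$ gives
\begin{equation}
1\leq Z_{eq}\leq C\,\frac{|\ln(\varphi_0-\varphi)|}{\varphi_0-\varphi}\ .
\label{Zasym}
\end{equation}
The lower bound holds at any density: dilating the centres creates no overlap, so $s_{eq}-\ln v$ does not decrease with $v$.

\section{Configurational entropy}

By Eqs.~\ref{split} and \ref{euler}, the configurational entropy measures the grand-canonical probability of a state,
\begin{equation}
s_{conf}=-\frac1N\ln\frac{w(A)}{\Xi}+o(1)\ .
\label{prob}
\end{equation}
We bound this probability by comparing $A$ with the configurations obtained by emptying some of its cages. All numbers of vacancies are summed, and they are not assumed to be independent.

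Let $A\subset{\cal L}$ be any set of positive weight whose configurations consist of one sphere in each cage. Let $Y_i$ be the position and species of the sphere in cage $i$. Since the cages are disjoint, $w$ is a product measure in these variables, with a factor $z_p\,d^3r$ for each cage. Draw $(Y_1,\dots,Y_N)$ from $A$ with probability proportional to $w$. Let $\eta_i$ be the entropy of $Y_i$, relative to the measure $z_p\,d^3r$, conditioned on $Y_1,\dots,Y_{i-1}$. The chain rule gives
\begin{equation}
\sum_{i=1}^N\eta_i=\ln w(A)\ .
\label{chain}
\end{equation}

For $J\subset\{1,\dots,N\}$, let $B_J$ be the set of allowed configurations with one sphere in each cage of $J$ and no other sphere. Removal preserves ${\cal L}$, so $(Y_i)_{i\in J}$ belongs to $B_J$ and its entropy is at most $\ln w(B_J)$. This entropy is also at least $\sum_{i\in J}\eta_i$, by the chain rule and because conditioning on fewer variables cannot lower an entropy. This step is the entropy argument for the projection inequalities of Shearer \cite{shearer} and of Bollob\'as and Thomason \cite{BT}. The sets $B_J$ are disjoint, and therefore
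\begin{equation}
\Xi\geq\sum_Jw(B_J)\geq\prod_{i=1}^N(1+e^{\eta_i})\geq\left[1+w(A)^{1/N}\right]^N\ .
\label{box}
\end{equation}
The last step uses Eq.~\ref{chain} and the convexity of $\ln(1+e^\eta)$. Thus $[w(A)/\Xi]^{1/N}\leq1-\Xi^{-1/N}$ for every $N$. With Eq.~\ref{prob} we obtain the first result: {\it in any ensemble and at any finite pressure, every state satisfies}
\begin{equation}
s_{conf}\geq-\ln\left(1-e^{-Z}\right)>e^{-Z}\ .
\label{main}
\end{equation}
The bound does not depend on the diameters, the composition or the shape of the cages. The derivation holds in any dimension.

For mixtures there is an additional term. Suppose that the state is resolved, and that the forbidden clusters are defined by the positions of the centres only. Replacing a sphere by a smaller one then preserves ${\cal L}$. Let $A'$ be obtained from $A$ by making such replacements in all possible ways. Different replacements give disjoint sets, so that
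\[
w(A')=w(A)\prod_p\Big(\sum_{q\leq p}z_q/z_p\Big)^{N_p}\ .
\]
Applying Eq.~\ref{box} to $A'$ we find
\begin{equation}
s_{conf}\geq-\ln\left(1-e^{-Z}\right)+\sum_px_p\ln\sum_{q\leq p}\frac{z_q}{z_p}\ .
\label{mix}
\end{equation}
For the mixture of Ref.~\cite{AF} the new term is $\frac12\ln(1+z_1/z_2)$.

Positivity survives, with a weaker bound, if the cages overlap. Let $A$ consist of the allowed configurations that can be labelled so that each sphere is within a fixed distance $a$ of its reference position, with $a$ arbitrary. A ball of radius $2a$ holds at most $(4a+1)^3$ centres. We can therefore select at least $N/(4a+1)^3$ disjoint cages, and all of them are occupied in $A$. Whatever the configuration outside one of these cages, its grand-canonical probability of being empty is at least $p_0=\exp(-\frac43\pi a^3\sum_pz_p)$. Conditioning on the selected cages in turn, Eq.~\ref{prob} gives $s_{conf}\geq-(4a+1)^{-3}\ln(1-p_0)>0$.

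The exponent in Eq.~\ref{main} is the best that follows from closure under removal. To see this, confine equal spheres to $M$ small, well separated wells of volume $v_0$, each able to hold one centre. Then $\Xi=(1+zv_0)^M$. With a fraction $t$ of empty wells, $Z=-\ln t/(1-t)$. Taking the occupied wells as cages, $s_{conf}=-\ln(1-t)-t\ln t/(1-t)$, which behaves as $Ze^{-Z}$ for $t\to0$.

Eqs.~\ref{Zbound} and \ref{main} exclude a zero of the equilibrium $s_{conf}$ at every $\varphi<\varphi_0$, for every mixture. On a metastable branch, Eq.~\ref{main} excludes a zero as long as the pressure of that branch is finite. The guaranteed values are small. As an indication only, the Carnahan-Starling equation \cite{CS} gives $Z\simeq32$ at $\varphi=0.62$, and $\ln(z_2/z_1)\simeq(Z-1)\,\partial\ln\varphi/\partial x_2\simeq16.6$. The two terms of Eq.~\ref{mix} are then about $10^{-14}$ and $3\cdot10^{-8}$. The bound is thus compatible with the data of Ref.~\cite{AF}. It excludes their continuation through zero.

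\section{Frenkel-Ladd estimate}

In simulations the state is selected by springs. A reference configuration ${\bf r}_0$ is drawn from the canonical ensemble on ${\cal L}$. Labelled configurations of ${\cal L}$ are then sampled with the density
\begin{equation}
\nu_\alpha=\frac{e^{-\alpha U}}{W(\alpha)}\ ,\qquad U=\sum_{i=1}^N|\vec r_i-\vec r_{0,i}|^2\ ,
\end{equation}
where distances are taken in the periodic box. We treat two versions. In the {\it trapped} version we also require $|\vec r_i-\vec r_{0,i}|<a$ for all $i$, with $a\leq1/2$. The system then stays inside one resolved state, as Ref.~\cite{AF} prescribes. In the {\it free} version there is no such requirement, and spheres can exchange places.

Let $\Delta(\alpha)=\langle U\rangle_\alpha/N$. Since $d\ln W/d\alpha=-N\Delta$ and $W\sim(\pi/\alpha)^{3N/2}$ at large $\alpha$, integration down from the Einstein solid yields $N^{-1}\ln W(\alpha)$. Refs.~\cite{AF,ceiling} add $\alpha\Delta(\alpha)$ to account for the remaining interval. The sum is exactly $h(\nu_\alpha)/N$, where $h(\nu)=-\int\nu\ln\nu$. Their estimate of $s_{conf}$ is therefore
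\begin{equation}
\Sigma(\alpha)=\frac{\ln Q-h(\nu_\alpha)}{N}\ ,\qquad
\frac{d\Sigma}{d\alpha}=\frac{\alpha}{N}\,{\rm Var}_\alpha(U)\ .
\label{Sigma}
\end{equation}
A bar will denote the average over ${\bf r}_0$. In the trapped version $\Sigma(0)\geq0$ is the $s_{conf}$ of the previous section, so Eq.~\ref{main} holds for $\Sigma(\alpha)$ at every $\alpha$. To go further we show that the variance in Eq.~\ref{Sigma} is extensive. Two preliminary inequalities are needed.

The first controls the labels. For $\theta\geq1$, let $\gamma(\theta)$ be the supremum of $\sum_j\exp(-\theta|\vec r_j-\vec x|^2)$ over $\vec x$ and over sets of points at least $3/4$ apart. A packing count gives $\gamma(1)\leq C$. At most one point is closer than $3/8$ to $\vec x$, so $\gamma(\theta)\leq1+Ce^{-\theta/8}$. Now let $\nu$ be any density on labelled configurations with this separation, whose unlabelled versions lie in a set of volume $Q'$. The sum of $e^{-\theta U}$ over the labellings of one configuration is at most $\gamma(\theta)^N$. The Gibbs variational inequality then gives
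\begin{equation}
h(\nu)\leq\ln Q'+\theta\langle U\rangle_\nu+N\ln\gamma(\theta)\ .
\label{label}
\end{equation}
In particular,
\begin{equation}
\Sigma(\alpha)\geq-\theta\Delta(\alpha)-\ln\gamma(\theta)\ .
\label{lower}
\end{equation}

The second is an upper bound. Divide the box into cubic pixels of side $b$, with $\sqrt3\,b<1$, and with $\sqrt3\,b<a$ in the trapped version. Each pixel holds at most one centre. Let $\omega$ be the pattern of occupied pixels with their species, $p(\omega)$ its canonical probability, and $H_b=-\sum_\omega p(\omega)\ln p(\omega)$. The configurations with the same pattern as ${\bf r}_0$ have volume $Qp(\omega)$. They can be labelled so that all displacements are at most $\sqrt3\,b$. Hence $W\geq Qp(\omega)e^{-3\alpha b^2N}$, and averaging the logarithm gives
\begin{equation}
\overline\Sigma(\alpha)+\alpha\overline\Delta(\alpha)\leq\frac{H_b}{N}+3\alpha b^2\ .
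\label{upper}
\end{equation}
Counting all patterns, $H_b/N\leq\ln(emv/b^3)$. Take $b$ between $1/(3\sqrt\alpha)$ and $1/(2\sqrt\alpha)$, and use Eq.~\ref{lower} with $\theta=1$. In the free version this yields
\begin{equation}
\overline\Delta(\alpha)\leq C\,\frac{\ln\alpha}{\alpha}\qquad(\alpha\geq2)\ .
\label{msd}
\end{equation}
In the trapped version $\Delta\leq1/4$ for all $\alpha$.

We can now bound the variance, for a fixed reference and in either version. Set $\epsilon=1/(4Z_{eq})\leq1/4$, and use new pixels with $b$ between $1/(8Z_{eq})$ and $1/(7Z_{eq})$. Their diagonal is less than $\epsilon$. Given the pixel of every labelled sphere, call two spheres neighbours if their pixels are within distance $R$. Their centres are then within $R+1/2$, so each sphere has fewer than $K=\lceil(2R+2)^3\rceil$ neighbours. A greedy colouring, which depends on the pixels only, splits the spheres into classes $I_1,\dots,I_K$ with no two neighbours in the same class.

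Fix $k$, and condition on the pixels of all spheres and on the positions of the spheres outside $I_k$. No overlap or forbidden cluster can involve two spheres of $I_k$. These spheres are therefore independent, with conditional densities $\nu_i$. Let $d_i=\ln b^3-h(\nu_i)$ be the relative entropy of $\nu_i$ with respect to the uniform density in its pixel, and let $u_i=|\vec r_i-\vec r_{0,i}|^2$.

In a plane, the region where $u_i$ lies in an interval of length $\tau$ has area at most $\pi\tau$. Under the uniform law in the pixel, $u_i$ thus has density at most $\pi/b^2$. Relative entropy does not increase under the map $\vec r_i\mapsto u_i$, so under $\nu_i$ the entropy of $u_i$ is at least $\ln(b^2/\pi)-d_i$. The Gaussian has the largest entropy at given variance, and hence
\[
{\rm Var}_{\nu_i}(u_i)\geq\frac{b^4}{2\pi^3e}\,e^{-2d_i}\ .
\]
For each $k$, the variance of $U$ is at least its mean conditional variance, which is $\langle\sum_{i\in I_k}{\rm Var}_{\nu_i}(u_i)\rangle_\alpha$. Averaging over $k$ and using Jensen's inequality,
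\begin{equation}
\frac{{\rm Var}_\alpha(U)}{N}\geq\frac{b^4}{2\pi^3eK}\,
\exp\Big(-\frac2N\sum_{i=1}^N\langle d_i\rangle_\alpha\Big)\ .
\label{var}
\end{equation}

It remains to bound the $d_i$. Let $\tilde\nu_k$ be obtained from $\nu_\alpha$ by redrawing the spheres of $I_k$ uniformly in their pixels, ignoring all constraints. By the chain rule,
\begin{equation}
\Big\langle\sum_{i\in I_k}d_i\Big\rangle_\alpha=h(\tilde\nu_k)-h(\nu_\alpha)\ .
\label{redraw}
\end{equation}
In a pair of neighbours at most one sphere has moved, and by less than $\epsilon$. The new configurations therefore have no overlaps if all diameters are multiplied by $1-\epsilon\geq3/4$. By scaling and Eq.~\ref{euler}, these smaller spheres have equilibrium entropy
\[
3\ln(1-\epsilon)+s_{eq}\big(v(1-\epsilon)^{-3}\big)\leq s_{eq}(v)+6\epsilon Z_{eq}=s_{eq}(v)+\frac32\ .
\]
Moreover $\langle U\rangle_{\tilde\nu_k}\leq N(2\Delta+1/8)$. Let $g=s_{eq}-s\geq0$ be the entropy cost of the constraint, which is finite, and zero in equilibrium. By Eq.~\ref{label} with $\theta=1$, for large $N$ the right side of Eq.~\ref{redraw} is at most $N(\Sigma+g+2\Delta+C)$. Summing over $k$ and using Eqs.~\ref{Sigma} and \ref{var},
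\begin{equation}
\frac{d\Sigma}{d\alpha}\geq c\,\Gamma\alpha\,e^{-2K\Sigma-4K\Delta}\ ,\qquad
\Gamma=\frac{e^{-2Kg}}{Z_{eq}^4}\ .
\label{diff}
\end{equation}

By Jensen's inequality Eq.~\ref{diff} also holds for $\overline\Sigma$ and $\overline\Delta$, and we have shown that $\overline\Delta$ is bounded. Integration gives the second result: {\it in any ensemble, at any finite pressure and for all large $N$,}
\begin{equation}
e^{2K\overline\Sigma(\alpha_2)}-e^{2K\overline\Sigma(\alpha_1)}\geq c\,\Gamma\,(\alpha_2^2-\alpha_1^2)\ ,
\label{gap}
\end{equation}
{\it where $0\leq\alpha_1<\alpha_2$ in the trapped version and $2\leq\alpha_1<\alpha_2$ in the free one.}

In our units the two spring constants of Ref.~\cite{AF} are $2^{2.5}/1.44\simeq3.9$ and $2^{4.5}/1.44\simeq15.7$, so both versions are covered. The corresponding curves stay apart as $N\to\infty$. They cannot have a common zero, at $\varphi=0.62$ or at any other point of finite pressure.

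In the trapped version we may take $\alpha_1=0$, and obtain
\begin{equation}
\overline\Sigma(\alpha)\geq\frac1{2K}\ln\left(1+c\,\Gamma\alpha^2\right)\ .
\label{floor}
\end{equation}
In equilibrium this is of order $\alpha^2/Z^4$ for $\alpha\leq Z^2$. At fixed $\alpha>0$ and high pressure it is much larger than the vacancy term $e^{-Z}$. It comes from the motion inside the pixels, and is a bias of the method: springs of finite strength always remove some vibrational entropy.

In the free version, Eqs.~\ref{lower} and \ref{msd} with $\theta=8\ln\alpha$ give $\overline\Sigma(\alpha)\geq-C\ln^2\alpha/\alpha$. For $\alpha\geq4$, Eq.~\ref{gap} with $\alpha_1=\alpha/2$ then gives $e^{2K\overline\Sigma(\alpha)}\geq1-C\ln^2\alpha/\alpha+c\,\Gamma\alpha^2$. The free estimate is therefore positive, uniformly in large $N$, when $\Gamma\alpha^3\geq C\ln^2\alpha$. By Eq.~\ref{Zasym}, in equilibrium this holds for
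\begin{equation}
0.1\leq\varphi\leq\varphi_0-C\alpha^{-3/4}(\ln\alpha)^{3/2}\ .
\label{window}
\end{equation}
Our constants are too crude to decide the sign of the free estimate at the two spring constants of Ref.~\cite{AF}.

\section{Close packing}

We now consider equal spheres in equilibrium, and show that $\varphi_0$ cannot be replaced by a larger value. In view of Eq.~\ref{upper}, we study $H_b/N$ along any sequence of systems with $N\to\infty$, $\varphi\to\varphi_0$ and pixel side tending to a fixed small $b$.

We use two theorems of Hales. The first is his solution of the Kepler problem (Ref.~\cite{hales}, Section~1). In a saturated packing, each sphere is assigned a score, which is a continuous function on a compact space of local environments. The score is maximal only if the sphere touches twelve others, in the fcc or hcp arrangement. Let $\delta_i\geq0$ be the deficit from the maximum. Then the sum of the Voronoi volumes of the centres in a ball of radius $r$ is at least $\sum_i(v_{fcc}+c\,\delta_i)-Cr^2$, where $v_{fcc}=\pi/6\varphi_0$. The second theorem \cite{hales2} states that a packing in which every sphere touches twelve others is a close-packed stacking of hexagonal layers.

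Take any configuration in our sequence, saturate it by adding spheres, and repeat it periodically. By the first theorem, the fraction of added spheres and the mean of $\delta_i$ both tend to zero. By compactness and continuity, for every $\tau>0$ the fraction of spheres with fewer than twelve centres within distance $1+\tau$ tends to zero. This remains true when the added spheres are removed, since each affects a bounded number of others.

The canonical measures are translation invariant and have a hard core. Along a subsequence they converge locally to a translation-invariant law ${\cal P}$ on infinite packings. Under ${\cal P}$, almost surely every sphere touches twelve others. By the second theorem, every non-empty packing drawn from ${\cal P}$ is then a stacking of hexagonal layers.

Such stackings produce few patterns in a cube of $n^3$ pixels. The cube meets $O(n)$ layers, which can be stacked in $2^{O(n)}$ ways. For a given stacking, the pixels of the $O(n^3)$ relevant centres are fixed by the signs of $O(n^4)$ affine functions of the twelve coefficients of a rigid motion. These hyperplanes cut a twelve-dimensional space into $O(n^{48})$ pieces. The entropy of the pattern in the cube under ${\cal P}$ is therefore $O(n)$.

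Under ${\cal P}$ a centre lies on a pixel wall with probability zero, so the entropies of the pattern in the cube converge along the subsequence. Covering the box by such cubes and using subadditivity, we get $\limsup H_b/N\leq O(n^{-2})$. Since $n$ and the sequence are arbitrary, $H_b/N\to0$. We insert this in Eq.~\ref{upper} and let $b\to0$. Together with Eq.~\ref{main}, this gives the third result: {\it for equal spheres in equilibrium, any cage radius $0<a\leq1/2$ and any $\alpha\geq0$, the trapped estimate satisfies}
\begin{equation}
\liminf_{N\to\infty}\overline\Sigma(\alpha)>0\quad(\varphi<\varphi_0)\ ,\qquad
\lim_{\varphi\to\varphi_0}\limsup_{N\to\infty}\overline\Sigma(\alpha)=0\ .
\label{zero}
\end{equation}
The Kauzmann packing fraction defined by Eq.~\ref{split} is thus $\pi/\sqrt{18}$.

The free estimate behaves differently near $\varphi_0$. Choose a maximal set of disjoint pairs of reference centres at distance at most $2$. The unpaired centres are more than $2$ apart, so there are at most $N/8\varphi$ of them. For $\varphi\geq1/4$ there are thus at least $N/4$ pairs. In the configurations used for Eq.~\ref{upper}, the labels of any subset of the pairs can be exchanged. Each exchange adds at most $2(2+\sqrt3\,b)^2\leq18$ to $U$. The bound on $W$ gains a factor $(1+e^{-18\alpha})^{N/4}$, so that
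\begin{equation}
\limsup_{\varphi\to\varphi_0}\limsup_{N\to\infty}\overline\Sigma(\alpha)\leq-\frac14\ln\left(1+e^{-18\alpha}\right)<0\ .
\end{equation}
For large $\alpha$ the free estimate therefore does change sign, because exchanges of identical spheres are counted in $s_{vib}$ but not in $s$. By Eq.~\ref{window}, this apparent Kauzmann point tends to close packing as $\alpha$ grows.

\section{Adam-Gibbs relation}

The diffusivities of Ref.~\cite{AF} are well described by $D=D_\infty\exp(-B/s_{conf})$, with $B$ a constant. Combined with a linear zero of $s_{conf}$, this predicts a Vogel-Fulcher arrest at $\varphi_K$. We do not derive the relation. If it holds at all densities for the caged entropy, however, Eq.~\ref{main} implies
\begin{equation}
\ln(D_\infty/D)\leq Be^{Z}\ .
\end{equation}
If it holds in equilibrium for the trapped estimate at fixed $\alpha>0$, Eq.~\ref{floor} implies $\ln(D_\infty/D)\leq CB(1+Z^4/\alpha^2)$. In neither case can it produce an arrest at finite pressure. This is consistent with Osada's theorem that equal Brownian hard spheres have a positive self-diffusion coefficient at every activity \cite{osada}.

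\section{Conclusions}

We have shown that the entropy of a hard-sphere mixture exceeds that of any caged state by at least $-\ln(1-e^{-Z})$ per particle, whether or not crystallites are allowed. Springs of finite strength add a positive bias, and estimates made with different springs cannot vanish together. The value $\varphi_K\simeq0.62$ is therefore not a zero of the caged entropy of a fluid at finite pressure. For equal spheres in equilibrium the zero is at close packing.

The bounds are far below the resolution of present simulations, and $s_{conf}$ may well become very small near the extrapolated density. They also do not exclude a transition defined through the Franz-Parisi overlap potential, which is insensitive to local defects \cite{jung}. Whether such a transition exists in three dimensions remains open. If it does, the caged entropy is still positive there.

\end{document}
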